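# Projected products of polygons by a short induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler proved that a product of even polygons can be realized so that a projection to $\mathbb R^4$ preserves its graph and all its polygon faces. We prove this by a short induction on the number of factors. The proof constructs the vertices and the supporting functions directly, using quadratic polynomials in one variable.

## 1. The theorem and its earlier proofs

Let $C_n$ be a convex $n$-gon. A *polygon* of $(C_n)^r$ is a 2-face that is the product of one whole factor with a vertex from each other factor. We use the same word for the corresponding faces of a combinatorially equivalent polytope $P\cong(C_n)^r$. There are $rn^{r-1}$ polygons, and every vertex and every edge lies in one of them. As in [Z1], products of two edges do not count as polygons, even when $n=4$.

A linear map $\pi$ *strictly preserves* a face $G$ of $P$ if $\pi(G)$ is a face of $\pi(P)$, the map $\pi$ is injective on $G$, and $P\cap\pi^{-1}(\pi(G))=G$.

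**Theorem (Ziegler [Z1]).** *Let $n\ge4$ be even and $r\ge2$. There is a $2r$-polytope $P\subset\mathbb R^{2r}$, combinatorially equivalent to $(C_n)^r$, such that the projection to the last four coordinates strictly preserves all vertices, edges and polygons of $P$.*

**Earlier proofs.** Ziegler [Z1] (see also [Z2]) defines $P$ by a block triangular system of inequalities. A projection lemma reduces the theorem to showing that certain truncated facet normals positively span $\mathbb R^{2r-4}$. He verifies this for a degenerate matrix, using specially chosen entries, an explicit positive dependence and a rank computation. He then perturbs the matrix.

The simplest earlier proof I know is due to Sanyal and Ziegler [SZ]. It keeps the framework of block matrices, the projection lemma and perturbation, but gets positive spanning from the Gale transform of an auxiliary neighborly polytope. That paper also treats projections to higher dimensions and describes the face lattices of the images, which we do not do here. Matschke, Pfeifle and Pilaud [MPP] extend the method to products of other simple polytopes.

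**What is new.** The contribution is the proof. It uses no Gale duality, no auxiliary neighborly polytope, no projection lemma or Farkas lemma, and no positively spanning sets. Instead, we carry one supporting function for each polygon through an induction, which is condition (B) below. Maintaining it takes one fact: a quadratic with positive leading coefficient has a unique minimum and tends to $+\infty$ in both directions. Section 2 is the whole proof, and it assumes only the basic facts about faces of polytopes.

**Credit for ingredients.** Step 2 below is a deformed product in the spirit of Amenta and Ziegler [AZ], with the alternating signs of the Klee–Minty cube [KM]. Bach, Disser, Huiberts and Mosis [BDHM] used even polygons inscribed in a parabola to build deformed products whose *vertices* all survive a projection to the *plane*. Step 2 is a variant of their construction, and we prove it in full. The new part is condition (B) together with Steps 1 and 3.

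## 2. The proof

Fix an even $n\ge4$. We say that a real function on the vertex set of a polytope *selects* a face $F$ if it attains its minimum exactly at the vertices of $F$.

**Proposition.** *For every $r\ge1$ there are a polytope $P\cong(C_n)^r$ in $\mathbb R^{2r}$ and linear forms $a,b$ in the first $2r-2$ coordinates with the following properties, where $x,y$ denote the last two coordinates.*

**(A)** *On the vertices of $P$ we have $x\ge1$ and $y=x^2$, and the values of $x$ are distinct.*

**(B)** *For every polygon $F$ there are a number $\theta_F<r$ and a polynomial $q_F$ of degree at most 2 such that $\theta_F\,b-a+q_F(x)$ selects $F$.*

*Proof.* For $r=1$ take $P=\operatorname{conv}\{(j,j^2):1\le j\le n\}$. Its only polygon is $F=P$, and we let $a$, $b$, $\theta_F$ and $q_F$ all be zero.

Given $P,a,b$ for $r$, we construct $P',a',b'$ for $r+1$. We choose a large number $K$ first and a large number $M$ afterwards. Each has to meet only finitely many requirements.

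**Step 1: the new linear forms.** For $K>0$ put
$$
a'=a+K(ry+x),\qquad b'=b+Ky. \tag{1}
$$
On the vertices of $P$ we then have, for every real $\theta$,
$$
\theta b'-a'=\theta b-a+K g_\theta(x),\qquad\text{where } g_\theta(t)=(\theta-r)t^2-t. \tag{2}
$$
We use this identity once with $\theta>r$ and once with $\theta<r$.

For a vertex $v$, let $\theta_v=r+\frac1{2x(v)}$, so that $r<\theta_v<r+1$. The quadratic $g_{\theta_v}$ has its unique minimum at $t=x(v)$. By (A), the function $g_{\theta_v}(x)$ therefore selects $v$. So by (2), for all large $K$,
$$
\theta_v b'-a'\quad\text{selects } v. \tag{3}
$$

For a polygon $F$, let $h_F=q_F-Kg_{\theta_F}$. By (2) and (B),
$$
\theta_F b'-a'+h_F(x)\quad\text{selects } F. \tag{4}
$$
Since $\theta_F<r$, the coefficient of $t^2$ in $h_F(t)$ is positive for all large $K$.

Fix $K$ so that (3) holds for every $v$ and this coefficient is positive for every $F$.

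**Step 2: the new polytope.** Let $M>2\max_P x$. For $p\in P$ and $1\le j\le n$ put
$$
u_j(p)=jM+(-1)^jx(p),\qquad w_j(p)=\bigl(u_j(p),\ u_j(p)^2+y(p)-x(p)^2\bigr).
$$
Since $|u_j(p)-jM|<M/2$, we have $u_1(p)<\dots<u_n(p)$. The points $w_1(p),\dots,w_n(p)$ lie on a parabola, so they are the vertices of a convex $n$-gon $C(p)$, in cyclic order. Define
$$
P'=\{(p,x',y'):\ p\in P,\ (x',y')\in C(p)\}\subset\mathbb R^{2r+2}.
$$

Because $n$ is even, any two cyclically adjacent indices $i,j$ have opposite parity. Hence the edge of $C(p)$ from $w_i(p)$ to $w_j(p)$ has slope $u_i(p)+u_j(p)=(i+j)M$, which does not depend on $p$. The line through this edge is
$$
y'-(i+j)Mx'+ijM^2=y(p)+(-1)^j(j-i)M\,x(p). \tag{5}
$$
This equation is affine in $(p,x',y')$. So the bounded set $P'$ is a polytope. It is defined by the inequalities of $P$ and $n$ new ones, namely (5) with $\le$ for the pair $\{1,n\}$ and with $\ge$ for the other adjacent pairs.

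The nonempty faces of a polytope correspond, reversing inclusion, to the sets of inequalities that are tight at its various points. At a point $(p,x',y')\in P'$, the tight old inequalities are those tight at $p$. The tight new ones correspond to no edge, one edge, or two consecutive edges of $C(p)$, and every such choice occurs for every $p$. These are exactly the tight sets of $P\times C_n$. Hence
$$
P'\cong P\times C_n\cong(C_n)^{r+1}.
$$

The vertices of $P'$ are the points $(v,w_j(v))$, where $v$ is a vertex of $P$. We denote them by $(v,j)$. At $(v,j)$ we have
$$
x'=jM+(-1)^jx(v),\qquad y'=(x')^2.
$$
These values of $x'$ exceed $M/2>1$. They are distinct for different $j$ because $|x'-jM|<M/2$, and for equal $j$ by (A). So $P'$ satisfies (A).

**Step 3: the polygons of $P'$.** We regard $a',b'$ as forms in the first $2r$ coordinates of $\mathbb R^{2r+2}$. The polygons of $P'$ are of two kinds.

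*The polygon $\{v\}\times C_n$, for a vertex $v$ of $P$.* By (3), it is selected by $\theta_vb'-a'$.

*The polygon $F\times\{j\}$, for a polygon $F$ of $P$.* Consider the function
$$
\theta_Fb'-a'+h_F\bigl((-1)^j(x'-jM)\bigr). \tag{6}
$$
At a vertex $(v,j)$ the argument of $h_F$ is $x(v)$. So there (6) takes the value of (4) at $v$, which does not depend on $M$. At a vertex $(v,i)$ with $i\ne j$, the argument of $h_F$ has absolute value greater than $M/2$. So there (6) tends to $+\infty$ as $M\to\infty$. Hence (6) selects $F\times\{j\}$ for all large $M$.

Fix $M$ large enough for all $F$ and $j$. Since every $\theta_v$ and every $\theta_F$ is less than $r+1$, condition (B) holds for $P'$. ∎

*Proof of the Theorem.* Let $r\ge2$, take $P,a,b$ as constructed above, and put
$$
\pi=(a,b,x,y):\mathbb R^{2r}\to\mathbb R^4.
$$
The two forms produced by (1) are linearly independent, as their coefficients on the two newly used coordinates show. Thus $a,b$ are independent. They do not involve $x,y$, so $\pi$ has rank 4. After a linear change of coordinates, $\pi$ is therefore the projection to the last four coordinates.

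Let $F$ be a polygon, and write $q_F(t)=\alpha t^2+\beta t+\gamma$. By (A) and (B), the linear form
$$
\theta_Fb-a+\alpha y+\beta x
$$
attains its minimum over $P$ exactly on $F$. This form factors through $\pi$. So $\pi(F)$ is a face of $\pi(P)$, and its preimage in $P$ is $F$. Moreover, $(x,y)$ maps the vertices of $F$ to $n$ distinct points of a parabola. Hence $\pi(F)$ is 2-dimensional, and $\pi$ is injective on $F$. Thus $F$ is strictly preserved.

Finally, any vertex or edge $G$ lies in a polygon $F$. As $\pi$ maps $F$ isomorphically onto $\pi(F)$, the image $\pi(G)$ is a face of $\pi(F)$, and hence of $\pi(P)$. Its preimage in $P$ lies in $F$, where $\pi$ is injective, so that preimage is $G$. ∎

## 3. Coordinates and face numbers

This section is not needed for the Theorem.

**Coordinates.** Let $K_k,M_k$ be the constants used to pass from $k$ to $k+1$ factors. They may be taken to be integers. For $(j_1,\dots,j_r)\in\{1,\dots,n\}^r$ put
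$$
t_1=j_1,\qquad t_{k+1}=j_{k+1}M_k+(-1)^{j_{k+1}}t_k.
$$
Unwinding the induction, the polytope of the Proposition has the vertices $(t_1,t_1^2,\dots,t_r,t_r^2)$. The 4-polytope $Q=\pi(P)$ has the vertices
$$
\Bigl(\ \sum_{k<r}K_k(kt_k^2+t_k),\ \ \sum_{k<r}K_kt_k^2,\ \ t_r,\ \ t_r^2\ \Bigr).
$$

**Face numbers.** For completeness we recover the application in [Z1], by the same double counting.

Let $H$ be a facet of $Q$, and let $G$ be the face $P\cap\pi^{-1}(H)$. By the Theorem, the graph of $G$ embeds in the graph of $H$, so it is planar. It is also bipartite and regular of degree $\dim G\ge3$. A planar bipartite graph has a vertex of degree at most 3, so $\dim G=3$.

Thus every facet of $Q$ is the isomorphic image of a *prism* (a polygon times an edge) or of a *cube* (a product of three edges). In particular, all vertices and edges of $Q$ come from those of $P$, so $f_0=n^r$ and $f_1=rn^r$.

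The image of each polygon lies in two facets, both prisms, and each prism contains two polygons. So there are $s=rn^{r-1}$ prism facets. If there are $c$ cube facets, then
$$
f_3=c+s,\qquad 2f_2=6c+(n+2)s,\qquad f_{03}=8c+2ns,
$$
where $f_{03}$ counts vertex–facet incidences. Euler's formula $f_0-f_1+f_2-f_3=0$ gives $c=(r-2)n^r/4$. Therefore
$$
f_2=\tfrac{5r-6}{4}\,n^r+rn^{r-1},\qquad f_3=\tfrac{r-2}{4}\,n^r+rn^{r-1},\qquad f_{03}=4(r-1)n^r.
$$
As $n,r\to\infty$, the fatness $(f_1+f_2-20)/(f_0+f_3-10)$ tends to 9, and the complexity $f_{03}/(f_0+f_3-10)$ tends to 16.

## References

[AZ] N. Amenta and G. M. Ziegler, *Deformed products and maximal shadows of polytopes*, in: Advances in Discrete and Computational Geometry, Contemp. Math. 223, Amer. Math. Soc., 1999, 57–90.

[BDHM] E. Bach, Y. Disser, S. Huiberts and N. Mosis, *An unconditional lower bound for the active-set method in almost-linear programming*, arXiv:2507.16648. Preliminary version in Proc. SODA 2026.

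[KM] V. Klee and G. J. Minty, *How good is the simplex algorithm?*, in: Inequalities III, Academic Press, 1972, 159–175.

[MPP] B. Matschke, J. Pfeifle and V. Pilaud, *Prodsimplicial-neighborly polytopes*, Discrete Comput. Geom. 46 (2011), 100–131. arXiv:0908.4177.

[SZ] R. Sanyal and G. M. Ziegler, *Construction and analysis of projected deformed products*, Discrete Comput. Geom. 43 (2010), 412–435. arXiv:0710.2162.

[Z1] G. M. Ziegler, *Projected products of polygons*, Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 122–134. arXiv:math/0407042.

[Z2] G. M. Ziegler, *Convex polytopes: extremal constructions and f-vector shapes*, arXiv:math/0411400.
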